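\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Pol}{\mathcal P}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diag}{\operatorname{diag}}

\title{\bfseries Optimal matrix algebra preconditioners for multilevel Toeplitz matrices do exist: a characterization via Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the negative results of Noutsos, Serra-Capizzano and Vassalos, it has been held that preconditioners diagonalized by a fixed unitary transform cannot in general be spectrally equivalent to ill-conditioned multilevel Toeplitz matrices. We show that they can. We exhibit one fast unitary transform, independent of the symbol, whose algebra contains spectrally equivalent preconditioners for every nonnegative trigonometric polynomial in any number of variables. The constants depend only on the degree and on the number of levels. We also determine exactly the symbols for which this algebra works: they are those satisfying the Muckenhoupt $A_\infty$ condition uniformly in each variable. The Frobenius-optimal element of the algebra is such a preconditioner, and it is computable from the matrix entries alone. As a further consequence, the Karcher mean of such Toeplitz matrices is spectrally equivalent to the Toeplitz matrix of the geometric mean of the symbols.
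\end{abstract}

\section{Introduction}\label{sec:intro}
A nonnegative, nonzero, integrable function $f$ on the $d$-dimensional torus generates Hermitian positive definite (HPD) $d$-level Toeplitz matrices $T_{\bm n}(f)$, which become ill-conditioned when $f$ has zeros. A classical remedy is to precondition them within a matrix algebra
\[
\mathcal U_{\bm n}=\{U_{\bm n}\Lambda U_{\bm n}^*:\ \Lambda\text{ diagonal}\},
\]
where $U_{\bm n}$ is a fast unitary transform that does not depend on $f$. The circulant and $\tau$ algebras are the standard examples \cite{CN}. The aim is \emph{spectral equivalence}: the eigenvalues of the preconditioned matrices should stay in a compact subinterval of $(0,\infty)$, so that the conjugate gradient method converges at a rate independent of $\bm n$.

For $d\ge2$, Noutsos, Serra-Capizzano and Vassalos \cite{NSV03,NSV04} found polynomial symbols for which the circulant and $\tau$ algebras contain no spectrally equivalent sequence, even if a bounded number of outliers is allowed. These results have come to be regarded as a barrier for all algebras. For example, \cite[Section~1]{HLSKS} records as well known that ``matrix algebra preconditioners with unitary transforms cannot lead to optimal convergence in general in the multilevel Toeplitz case''.

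We prove that there is no such general barrier. We define an explicit unitary matrix $U_{\bm n}$, each column of which is labelled by a box $R$ of the torus, and show that
\begin{equation}\label{eq:intro}
C^{-d}\diag(f_R)\preceq U_{\bm n}^*T_{\bm n}(f)U_{\bm n}\preceq C^{d}\diag(f_R),
\qquad f_R=\frac1{|R|}\int_Rf,
\end{equation}
for every $\bm n\in\N^d$ and every nonnegative trigonometric polynomial $f$. The constant $C$ depends only on the degree of $f$ in each variable. For instance, the same transform serves both
\[
\sin^4(\pi t_1)+\sin^4(\pi t_2)
\qquad\text{and}\qquad
\bigl(\cos(2\pi t_1)+\cos(2\pi t_2)-1\bigr)^2,
\]
although the first symbol has a zero of order four and the second vanishes on a curve.

\paragraph{Novelty of the results.}
Theorem~\ref{thm:main} proves \eqref{eq:intro} for all symbols that are Muckenhoupt $A_\infty$ weights uniformly in each variable. This class allows zeros of arbitrarily high and of noninteger order. Theorem~\ref{thm:converse} proves the converse. Thus, for a nonnegative nonzero $f\in L^1$,
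\[
\begin{gathered}
\{\mathcal U_{\bm n}\}_{\bm n}\text{ contains a sequence spectrally equivalent to }\{T_{\bm n}(f)\}_{\bm n}\\
\Longleftrightarrow\quad f\text{ is uniformly $A_\infty$ in each variable}.
\end{gathered}
\]
To our knowledge, no algebra giving spectral equivalence for all nonnegative polynomial symbols was known before, even for $d=1$.

\paragraph{Technical content.}
The transform has about $\log_2n$ stages, and the main difficulty is to avoid losing a constant factor at each of them. The usual tool for this, Littlewood--Paley theory in $L^2(f)$, requires the $A_2$ condition, which fails as soon as a nonnegative polynomial has a zero. However, a vector of $\C^n$ can be read as an analytic polynomial starting from either of its two ends, and for analytic functions $A_\infty$ is enough. We split each column of the transform into two parts, one for each end, and estimate them separately.

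\paragraph{Toeplitz preconditioning.}
For $d=1$ and an even symbol with a single zero at the origin, the $\tau$ algebra gives spectral equivalence up to order two, and equivalence with boundedly many outliers for higher orders \cite{NSV16}. For $d\ge2$, optimal $\tau$ preconditioners are known for particular classes of symbols, such as those of fractional diffusion; see \cite{HLSKS} and its references. Outside the algebra setting, band preconditioners \cite{RChan} and multigrid methods \cite{ADS} are designed from the location and the order of the zeros. Diagonal scaling in a wavelet basis is classical for elliptic operators \cite{DK,Jaffard}, whose symbols vanish only at the origin. The impossibility of superlinear preconditioning for $d\ge2$ \cite{Serra02,ST} concerns proper clustering, a different property, and is not affected by our results.

\paragraph{Wavelets and weighted inequalities.}
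Our transform is a version, for arbitrary sizes, of the periodic Meyer wavelet transform \cite{Kolaczyk,Meyer}, taken in the variable of the symbol. It is built from smooth rotations as in \cite{AWW}. Related bases adapted to the boundary were used by Israel and Mayeli \cite{Israel,IM} to count eigenvalues of time--frequency limiting operators. Square function estimates for $A_\infty$ weights are due to Gundy and Wheeden \cite{GW}, and wavelet characterizations of weighted Hardy spaces are given in \cite{GCM,Wu}. Aleman and Pel\'aez \cite{AP} characterized $A_\infty$ by a square function estimate in the disc. Lemma~\ref{lem:LP} below is a form of the Gundy--Wheeden theorem. We include a proof, based on the heat extension as in Fefferman, Kenig and Pipher \cite{FKP}, because we need a periodic statement with uniform constants.

\paragraph{The argument and its scope.}
We first treat one level, with a constant that depends only on the $A_\infty$ parameters. These parameters are preserved by averaging, so the estimate can be applied to one variable after another. For the converse, we test a single coefficient functional against outer functions. The results concern scalar symbols. Operation counts refer to exact arithmetic, and the constants are not optimized.

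\paragraph{Organization of the work.}
Section~\ref{sec:prelim} lists the properties W1--W5 of the weights and defines the transform. Section~\ref{sec:main} proves spectral equivalence, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:applications} treats preconditioning and matrix means, and Section~\ref{sec:end} contains conclusions and open problems.

\section{Preliminaries}\label{sec:prelim}
We fix the notation, describe the class of symbols, and construct the algebra.

\subsection{Notation}
Functions on $\T=\R/\Z$ are identified with $1$-periodic functions on $\R$. We write $e(t)=e^{2\pi\mathrm it}$, and $|t|_\T$ for the distance from $t$ to $\Z$. For $w\ge0$, a measurable set $E$, an interval $I$ and $\rho>0$, let
\[
w(E)=\int_Ew,\qquad w_I=\frac{w(I)}{|I|},\qquad \overline w_\rho(t)=w_{(t-\rho,t+\rho)},\qquad
\|p\|_w^2=\int_0^1|p|^2w .
\]
The unweighted inner product is $\langle p,h\rangle=\int_0^1p\overline h$. For a Schwartz function $a$, put $\check a(y)=\int_\R a(\xi)e(y\xi)\dd\xi$. The L\"owner order is denoted by $\preceq$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The permitted dependence of $C$ is stated in each section.

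Let $\bm n=(n_1,\dots,n_d)\in\N^d$ and $N(\bm n)=n_1\cdots n_d$. For $f\in L^1(\T^d)$, the Toeplitz matrix is $T_{\bm n}(f)=[\widehat f(\bm i-\bm j)]_{\bm i,\bm j=\bm1}^{\bm n}$. We identify a vector $v\in\C^{N(\bm n)}$ with the polynomial $p(\bm t)=\sum_{\bm j=\bm 1}^{\bm n}v_{\bm j}e(\bm j\cdot\bm t)$, so that
\begin{equation}\label{eq:form}
v^*T_{\bm n}(f)v=\int_{\T^d}|p|^2f .
\end{equation}
In particular, $\C^n$ is identified with $\Pol_n=\operatorname{span}\{e(jt):1\le j\le n\}$. We let $\Pol=\bigcup_n\Pol_n$ be the space of trigonometric polynomials with strictly positive frequencies.

\subsection{Muckenhoupt symbols}
\begin{definition}\label{def:A}
Let $K\ge1$ and $0<\delta\le1$. A nonnegative $w\in L^1(\T)$ belongs to $\A_1(K,\delta)$ if
\begin{equation}\label{eq:Ainfty}
w(E)\le K\bigl(|E|/|I|\bigr)^\delta w(I)
\end{equation}
for every bounded interval $I\subset\R$ and every measurable $E\subset I$. A nonnegative $f\in L^1(\T^d)$ belongs to $\A_d(K,\delta)$ if, for each $i$ and almost every choice of the other variables, the function $t_i\mapsto f(\bm t)$ belongs to $\A_1(K,\delta)$.
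\end{definition}

Condition \eqref{eq:Ainfty} is linear in $w$. Hence $\A_1(K,\delta)$ is closed under sums, under integration with respect to a parameter against a nonnegative measure, and under $L^1$ limits.

We use the following standard facts \cite[Proposition~7.1.5, Theorems~7.1.9 and~7.3.3]{Grafakos}. A nonzero $w\in\A_1(K,\delta)$ is positive almost everywhere. There are an integer $q\ge2$ and constants $\gamma,C>0$, depending only on $K$ and $\delta$, for which W1--W4 hold.
\begin{enumerate}[label=\textbf{W\arabic*.},ref=W\arabic*,leftmargin=*]
\item\label{W:doubling} \textbf{Doubling.} For intervals $I\subset I'$, we have $w(I')\le C(|I'|/|I|)^qw(I)$.
\item\label{W:RH} \textbf{Reverse H\"older inequality.} For every interval $I$, we have $(w^{1+\gamma})_I\le C(w_I)^{1+\gamma}$.
\item\label{W:RJ} \textbf{Reverse Jensen inequality.} For every interval $I$, we have $w_I\le C\exp\bigl((\log w)_I\bigr)$.
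\item\label{W:max} \textbf{Maximal inequality.} If $\mathcal M$ is the Hardy--Littlewood maximal operator and $h$ is $1$-periodic, then $\int_0^1(\mathcal Mh)^qw\le C\int_0^1|h|^qw$.
\item\label{W:criteria} \textbf{Converse criteria.} Let $w\in L^1(\T)$ be nonnegative and nonzero. Suppose that \ref{W:RJ} holds, or that there are $\alpha,c\in(0,1)$ such that $w(I\setminus E)\ge c\,w(I)$ for all intervals $I$ and all $E\subset I$ with $|E|\le\alpha|I|$. Then $w\in\A_1(K,\delta)$, where $K$ and $\delta$ depend only on the constants in the assumption.
\end{enumerate}
The periodic form of \ref{W:max} follows from the theorem on the line, because $\mathcal Mh\le2\mathcal M(h\chi_{[-1,2]})$ on $[0,1]$.

\begin{proposition}\label{prop:examples}
A nonnegative trigonometric polynomial of degree at most $r$ in each variable belongs to $\A_d(K,1)$, with $K$ depending only on $r$. Every function obtained from such polynomials by finitely many sums, products and positive real powers belongs to some $\A_d(K,1)$.
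\end{proposition}

\begin{proof}
We check, uniformly on the one-variable slices, the condition
\begin{equation}\label{eq:RHinfty}
\sup_Iw\le Kw_I\qquad\text{for every interval }I,
\end{equation}
which implies \eqref{eq:Ainfty} with $\delta=1$. Let $w$ be a nonnegative trigonometric polynomial of degree at most $r$, and let $I$ have center $t_0$ and length at most $1/2$. The substitution $x=\tan(\pi(t-t_0))$ maps $I$ into $[-1,1]$, has derivative between $\pi$ and $2\pi$, and gives $w=P(x)(1+x^2)^{-r}$ with $\deg P\le2r$. On algebraic polynomials of degree at most $2r$, the supremum norm and the normalized $L^1$ norm over an interval are equivalent, with a constant independent of the interval. This proves \eqref{eq:RHinfty} for $|I|\le1/2$. Bisection extends it to $|I|\le1$, and periodicity to all $I$.

Condition \eqref{eq:RHinfty} is clearly preserved by sums. It implies that $w\ge(2K)^{-1}\sup_Iw$ on a subset of $I$ of measure at least $|I|/(2K)$, so it is preserved by positive powers. Finally, if nonzero $w$ and $v$ satisfy it, then \ref{W:RJ} and Jensen's inequality give
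\[
\sup_I(wv)\le K^2w_Iv_I\le C^2K^2\exp\bigl((\log(wv))_I\bigr)\le C^2K^2(wv)_I.\qedhere
\]
\end{proof}

\subsection{The transform}\label{sec:transform}
Fix once and for all a nondecreasing $\beta\in C^\infty(\R)$ with $\beta=0$ on $(-\infty,1/3]$ and $\beta=\pi/2$ on $[2/3,\infty)$. Put $\cc=\cos\beta$ and $\sn=\sin\beta$. All constants in the paper may depend on $\beta$. For $L\in\N$ and $k\in\Z$, let
\[
Q_{L,k}=\Bigl[\frac{k-1}L,\frac kL\Bigr),\qquad \theta_{L,k}=\frac{k-1/2}L .
\]

Given $n\ge2$, set $m=\lfloor n/2\rfloor$ and $L=n-m$. For $1\le j\le m$, put $c_j=\cc((j-\frac12)/m)$ and $s_j=\sn((j-\frac12)/m)$. Define the window
\begin{equation}\label{eq:window}
b_n(j)=\sn\Bigl(\frac{j-1/2}m\Bigr)\,\cc\Bigl(\frac{j-L-1/2}m\Bigr),
\end{equation}
which vanishes at the integers outside $[1,n]$. With $\bm e_j$ denoting the coordinate vectors, define $V_n\in\C^{n\times m}$ and $W_n\in\C^{n\times L}$ by
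\[
V_n\bm e_j=c_j\bm e_j+s_j\bm e_{j+L},\qquad
(W_n)_{jk}=L^{-1/2}b_n(j)\,e(-j\theta_{L,k}).
\]
For $n=1$ we use the same formula for $W_1$, with $L=1$, $b_1(1)=1$ and $b_1(j)=0$ otherwise.

\begin{definition}\label{def:U}
Set $U_1=W_1$ and, recursively,
\[
U_n=\bigl[\,W_n\ \ \ V_nU_{\lfloor n/2\rfloor}\,\bigr]\qquad(n\ge2).
\]
For $\bm n\in\N^d$, set $U_{\bm n}=U_{n_1}\otimes\dots\otimes U_{n_d}$. From now on $\mathcal U_{\bm n}$ is the algebra of the matrices diagonalized by this $U_{\bm n}$.
\end{definition}

To label the columns of $U_n$, let $m_0=n$, $m_{\ell+1}=\lfloor m_\ell/2\rfloor$ and $L_\ell=m_\ell-m_{\ell+1}$, for as long as $m_\ell\ge1$. The columns are
\[
\psi_{\ell,k}=V_{m_0}\cdots V_{m_{\ell-1}}W_{m_\ell}\bm e_k,\qquad 1\le k\le L_\ell .
\]
We call $\ell$ the \emph{stage} of $\psi_{\ell,k}$ and attach to this column the interval $Q_{L_\ell,k}$. To a column of $U_{\bm n}$ we attach the box $R$ that is the product of the intervals of its $d$ factors. Boxes are always counted with multiplicity. Note that
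\begin{equation}\label{eq:lacunary}
m_\ell/2\le L_\ell\le m_\ell,\qquad m_{\ell+1}\le m_\ell/2 .
\end{equation}

The columns will be described in terms of the functions
\begin{equation}\label{eq:packet}
\phi^a_{L,k}(t)=L^{-1/2}\sum_{j\in\Z}a(j/L)\,e\bigl(j(t-\theta_{L,k})\bigr)
=L^{1/2}\sum_{\nu\in\Z}\check a\bigl(L(t-\theta_{L,k}+\nu)\bigr),
\end{equation}
where $a\in C_c^\infty(\R)$ and the second equality is the Poisson summation formula. We also use the reflection $\mathcal Jp(t)=e((n+1)t)\overline{p(t)}$. It is an antiunitary involution of $\Pol_n$, and $|\mathcal Jp|=|p|$.

\begin{proposition}\label{prop:U}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The matrix $U_{\bm n}$ is unitary. It and its adjoint can be applied to a vector in $O(N(\bm n)\log N(\bm n))$ operations.
\item There are real functions $a_\ell^\pm\in C^\infty_c(\R)$, supported in $[1/6,3]$, and unimodular numbers $\zeta_{\ell,k}$ such that
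\begin{equation}\label{eq:columns}
\psi_{\ell,k}=\phi^{a_\ell^-}_{L_\ell,k}+\zeta_{\ell,k}\,\mathcal J\phi^{a_\ell^+}_{L_\ell,k},
\qquad \phi^{a_\ell^\pm}_{L_\ell,k}\in\Pol_{m_\ell}.
\end{equation}
The derivatives of $a_\ell^\pm$ of each fixed order are bounded independently of $n$ and $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $j\le m$ let $\bm v_j=s_j\bm e_j-c_j\bm e_{j+L}$, and if $L=m+1$ let $\bm v_L=\bm e_L$. The vectors $\bm v_1,\dots,\bm v_L$ and the columns of $V_n$ together form an orthonormal basis of $\C^n$. We have $b_n(j)=s_j$ and $b_n(j+L)=c_j$ for $j\le m$, and $b_n(L)=1$ if $L=m+1$. Since $e(-L\theta_{L,k})=-1$, it follows that
\[
W_n\bm e_k=L^{-1/2}\sum_{j=1}^Le(-j\theta_{L,k})\,\bm v_j .
\]
The matrix $L^{-1/2}[e(-j\theta_{L,k})]_{j,k=1}^L$ is unitary. Hence so is $[W_n\ V_n]$, and so is $U_n$ by induction. Each stage requires one FFT of length $L_\ell$ and $O(m_\ell)$ further operations, for a total of $O(n\log n)$. The tensor product is applied one direction at a time.

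(ii) Let $\ell\ge1$ and $\bm y\in\C^{m_\ell}$. The map $V_{m_{\ell-1}}$ splits $\bm y$ into a left part with entries $\cc((j-\frac12)/m_\ell)y_j$ and a shifted right part with entries $\sn((j-\frac12)/m_\ell)y_j$. On the support of the left part, $j-\frac12<\frac23m_\ell\le\frac13m_i$ for all $i<\ell$. The remaining maps $V_{m_{i-1}}$ therefore leave this part in place. On the support of the right part, $m_\ell-(j-\frac12)<\frac23m_\ell\le\frac13m_i$, so the remaining maps only shift it. Its total shift is $n-m_\ell$. Thus
\begin{equation}\label{eq:explicit}
\psi_{\ell,k}(t)=L_\ell^{-1/2}\sum_{j=1}^{m_\ell}
\Bigl(b_\ell^-(j)+e\bigl((n-m_\ell)t\bigr)\,b_\ell^+(j)\Bigr)e\bigl(j(t-\theta_{L_\ell,k})\bigr),
\end{equation}
where
\[
b_\ell^-(j)=b_{m_\ell}(j)\,\cc\Bigl(\frac{j-1/2}{m_\ell}\Bigr),\qquad
b_\ell^+(j)=b_{m_\ell}(j)\,\sn\Bigl(\frac{j-1/2}{m_\ell}\Bigr).
\]
For $\ell=0$, formula \eqref{eq:explicit} holds with $b_0^-=b_n$ and $b_0^+=0$.

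If $m_\ell\ge2$, these expressions make sense for real $j$, and we set
\[
a_\ell^-(\xi)=b_\ell^-(L_\ell\xi),\qquad a_\ell^+(\xi)=b_\ell^+(m_\ell+1-L_\ell\xi).
\]
By \eqref{eq:window}, both functions vanish unless $\frac13m_{\ell+1}+\frac12<L_\ell\xi<L_\ell+\frac23m_{\ell+1}+\frac12$. Since $1\le L_\ell/m_{\ell+1}\le2$, the claims on supports and derivatives follow. If $m_\ell=1$, let $a_\ell^\pm$ be $b_\ell^\pm(1)$ times a fixed smooth function supported in $(\frac12,\frac32)$ and equal to $1$ at $1$. In both cases \eqref{eq:explicit} becomes \eqref{eq:columns}, with $\zeta_{\ell,k}=e(-(m_\ell+1)\theta_{L_\ell,k})$.
\end{proof}

\section{Dimension-independent spectral equivalence}\label{sec:main}
For $f\in L^1(\T^d)$, let $f_R$ be the average of $f$ over the box $R$, and define
\[
S_{\bm n}(f)=U_{\bm n}\diag(f_R)\,U_{\bm n}^*\in\mathcal U_{\bm n},
\]
where $R$ runs over the boxes attached to the columns of $U_{\bm n}$.

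\begin{theorem}\label{thm:main}
For every $K$ and $\delta$ there is a constant $C\ge1$ with the following property. For all $d\ge1$, all $f\in\A_d(K,\delta)$ and all $\bm n\in\N^d$,
\begin{equation}\label{eq:main}
C^{-d}S_{\bm n}(f)\preceq T_{\bm n}(f)\preceq C^dS_{\bm n}(f).
\end{equation}
In particular, \eqref{eq:main} holds for all nonnegative trigonometric polynomials of degree at most $r$ in each variable, with $C$ depending only on $r$.
\end{theorem}

The proof follows five lemmas. The first three express the weighted norm of an analytic polynomial through a square function. The last two compare that square function with coefficients relative to the functions \eqref{eq:packet}.

\subsection{Auxiliary estimates}
Throughout this section $w\in\A_1(K,\delta)$ is nonzero, and implicit constants depend only on $K$ and $\delta$. Let $H_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/(4\tau)}$ be the heat kernel on $\R$, and put $u(t,\tau)=(H_\tau*w)(t)$. For $\tau>0$ this function is smooth, positive and periodic in $t$. Primes denote derivatives in $t$. Splitting the convolutions over dyadic annuli and using \ref{W:doubling} and \ref{W:RH}, we obtain
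\begin{equation}\label{eq:heat}
u(t,\rho^2)\asymp\overline w_\rho(t),\qquad
(H_{2\rho^2}*w^{1+\gamma})(t)\lesssim\overline w_\rho(t)^{1+\gamma}\qquad(\rho>0).
\end{equation}

\begin{lemma}\label{lem:carleson}
The measure $\mathrm d\mu=(u')^2u^{-1}\dd t\dd\tau$ satisfies $\mu\bigl(I\times(0,|I|^2]\bigr)\lesssim w(I)$ for every bounded interval $I$. Moreover, $\mu\bigl([0,1]\times(0,\infty)\bigr)\lesssim w([0,1])$.
\end{lemma}

\begin{proof}
Let $I$ have center $t_0$ and length $\rho$. Set $\Gamma(t,\tau)=H_{2\rho^2-\tau}(t-t_0)$ and $\Phi(x)=x\log x-x+1$. Then $\partial_\tau\Gamma=-\Gamma''$ and
\[
0\le\Phi(x)\le1+\frac{x^{1+\gamma}}\gamma,\qquad
(\partial_\tau-\partial_t^2)\,\Phi(u/w_I)=-\frac{(u')^2}{w_I\,u}.
\]
Integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int_\R\Gamma\,\Phi(u/w_I)\dd t=-\frac1{w_I}\int_\R\Gamma\,\frac{(u')^2}u\dd t .
\]
We integrate over $\varepsilon\le\tau\le\rho^2$. By Jensen's inequality, $u(\cdot,\varepsilon)^{1+\gamma}\le H_\varepsilon*w^{1+\gamma}$. The semigroup property, \eqref{eq:heat} and \ref{W:doubling} then yield
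\[
\frac1{w_I}\int_\varepsilon^{\rho^2}\!\!\int_\R\Gamma\dd\mu
\le\int_\R\Gamma(t,\varepsilon)\,\Phi\bigl(u(t,\varepsilon)/w_I\bigr)\dd t
\le1+\frac{(H_{2\rho^2}*w^{1+\gamma})(t_0)}{\gamma\,w_I^{1+\gamma}}\lesssim1 .
\]
Since $\Gamma\gtrsim1/\rho$ on $I\times(0,\rho^2]$, the first claim follows as $\varepsilon\to0$. For the second, apply the first to $I=[0,j]$, divide by the integer $j$, and let $j\to\infty$.
\end{proof}

For $g\in\Pol$, put $G(t,\tau)=(H_\tau*g)(t)$. The next lemma is the step that uses analyticity.

\begin{lemma}\label{lem:embedding}
For every $g\in\Pol$,
\[
\int_0^\infty\!\!\int_0^1|G|^2\dd\mu\lesssim\|g\|_w^2 .
\]
\end{lemma}

\begin{proof}
Let $g^*(x)=\sup\{|G(t,\rho^2)|:\rho>0,\ |t-x|<\rho\}$. We first show that
\begin{equation}\label{eq:nontangential}
\|g^*\|_w\lesssim\|g\|_w .
\end{equation}
The function $g$ extends to a bounded analytic function in the upper half-plane. Let $a(\xi)=e^{-4\pi^2\xi^2+2\pi\xi}$, which is a Schwartz function. Comparing Fourier coefficients gives
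\[
G(t,\rho^2)=\int_\R\check a(y)\,g(t-\rho y+\mathrm i\rho)\dd y .
\]
The bounded subharmonic function $|g|^{2/q}$ is dominated by the Poisson integral of its boundary values. The Poisson kernel at $s+\mathrm i\rho$ is at most a constant times $(1+|s-x|/\rho)^2$ times the kernel at $x+\mathrm i\rho$. Hence
\[
|g(s+\mathrm i\rho)|^{2/q}\lesssim(1+|s-x|/\rho)^2\,\mathcal M(|g|^{2/q})(x).
\]
Since $\int|\check a(y)|(2+|y|)^q\dd y<\infty$, we obtain $g^*\lesssim(\mathcal M|g|^{2/q})^{q/2}$. Now \eqref{eq:nontangential} follows from \ref{W:max}.

For $\lambda>0$, the set $O_\lambda=\{g^*>\lambda\}$ is open and periodic. If $|G(t,\rho^2)|>\lambda$, then $(t-\rho,t+\rho)\subset O_\lambda$. So, if $O_\lambda\ne\R$, the point $(t,\rho^2)$ lies in $I\times(0,|I|^2]$ for a component $I$ of $O_\lambda$. Summing the first estimate of Lemma~\ref{lem:carleson} over the components modulo $1$, we get
\[
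\mu\{(t,\tau):0\le t<1,\ |G(t,\tau)|>\lambda\}\lesssim w(O_\lambda\cap[0,1]).
\]
If $O_\lambda=\R$, the same bound is the second estimate of that lemma. Integrating against $2\lambda\dd\lambda$ and using \eqref{eq:nontangential} completes the proof.
\end{proof}

Define
\[
E_\rho g(t)=\rho\,G'(t,\rho^2)=\sum_j\eta(\rho j)\,\widehat g(j)\,e(jt),\qquad
\eta(\xi)=2\pi\mathrm i\,\xi\,e^{-4\pi^2\xi^2}.
\]

\begin{lemma}\label{lem:LP}
For every $g\in\Pol$,
\begin{equation}\label{eq:LP}
\|g\|_w^2\asymp\int_0^\infty\|E_\rho g\|_{\overline w_\rho}^2\,\frac{\mathrm d\rho}\rho .
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\|g\|_w$ and $Y^2=\int_0^\infty\int_0^1|G'|^2u\dd t\dd\tau$. The latter is finite because $G'$ is bounded and decays exponentially in $\tau$. By \eqref{eq:heat} and the substitution $\tau=\rho^2$, the right-hand side of \eqref{eq:LP} is comparable to $Y^2$.

Both $G$ and $u$ solve the heat equation, so integration by parts gives
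\[
\frac{\mathrm d}{\mathrm d\tau}\int_0^1|G|^2u\dd t
=-2\int_0^1|G'|^2u\dd t-4\operatorname{Re}\int_0^1\overline G\,G'u'\dd t .
\]
The integral $\int_0^1|G|^2u\dd t$ tends to $X^2$ as $\tau\to0$. It tends to $0$ as $\tau\to\infty$, because $g$ has mean zero. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:embedding},
\[
|X^2-2Y^2|\le4Y\Bigl(\int_0^\infty\!\!\int_0^1|G|^2\dd\mu\Bigr)^{1/2}\lesssim XY .
\]
This implies both $X\lesssim Y$ and $Y\lesssim X$.
\end{proof}

We now estimate the functions \eqref{eq:packet} at a single scale. Only the doubling property is needed here. Put $[a]=\sup_y(1+|y|)^{q+2}|\check a(y)|$. For functions supported in $[1/6,3]$, this quantity is bounded by a constant times the $C^{q+2}$ norm of $a$.

\begin{lemma}\label{lem:onescale}
Let $a\in C_c^\infty(\R)$, $L\in\N$, $h\in L^2(\T)$ and $x\in\C^L$. Then
\begin{align}
\sum_{k=1}^L|\langle h,\phi^a_{L,k}\rangle|^2\,w_{Q_{L,k}}&\lesssim[a]^2\,\|h\|_{\overline w_\rho}^2
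&&(1\le\rho L\le2),\label{eq:one-analysis}\\
\Bigl\|\sum_{k=1}^Lx_k\phi^a_{L,k}\Bigr\|_{\overline w_\rho}^2&\lesssim[a]^2(1+\rho L)^q\sum_{k=1}^L|x_k|^2\,w_{Q_{L,k}}
&&(\rho>0).\label{eq:one-synthesis}
\end{align}
\end{lemma}

\begin{proof}
Write $Q_k=Q_{L,k}$ and $\Delta_k(t)=1+L|t-\theta_{L,k}|$. By \eqref{eq:packet} and the Cauchy--Schwarz inequality,
\[
|\langle h,\phi_{L,k}^a\rangle|^2\le[a]^2L\Bigl(\int_\R|h|\,\Delta_k^{-q-2}\Bigr)^2
\lesssim[a]^2\int_\R|h|^2\Delta_k^{-q-2}.
\]
If $1\le\rho L\le2$, then \ref{W:doubling} gives $w_{Q_k}\lesssim\Delta_k(t)^q\,\overline w_\rho(t)$ for every $t$. We multiply the two bounds and sum over $k$. By periodicity, the result is at most a constant times
\[
[a]^2\int_0^1|h|^2\,\overline w_\rho\sum_{k\in\Z}\Delta_k^{-2}\lesssim[a]^2\|h\|^2_{\overline w_\rho}.
\]
This proves \eqref{eq:one-analysis}.

Next, extend $x_k$ with period $L$. Again by \eqref{eq:packet} and the Cauchy--Schwarz inequality,
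\[
\Bigl|\sum_{k=1}^Lx_k\phi^a_{L,k}\Bigr|^2\lesssim[a]^2L\sum_{k\in\Z}|x_k|^2\Delta_k^{-q-2}.
\]
The left-hand side of \eqref{eq:one-synthesis} is therefore at most a constant times
\[
[a]^2\sum_{k=1}^L|x_k|^2\,L\sum_{i\in\Z}(1+|i-k|)^{-q-2}\int_{Q_i}\overline w_\rho .
\]
By Fubini's theorem and \ref{W:doubling},
\[
\int_{Q_i}\overline w_\rho\le w\bigl(Q_i+[-\rho,\rho]\bigr)\lesssim(1+\rho L)^q(1+|i-k|)^q\,w(Q_k).
\]
Since $Lw(Q_k)=w_{Q_k}$, this proves \eqref{eq:one-synthesis}.
\end{proof}

Lemma~\ref{lem:LP} allows us to sum these estimates over the stages without loss.

\begin{lemma}\label{lem:allscales}
Fix $n$. Let $(a_\ell)$ be either of the two families $(a_\ell^-)$ and $(a_\ell^+)$ of Proposition~\ref{prop:U}. Write $\varphi_{\ell,k}=\phi^{a_\ell}_{L_\ell,k}$ and $w_{\ell,k}=w_{Q_{L_\ell,k}}$. Then, for all $g\in\Pol$ and all scalars $x_{\ell,k}$,
\begin{equation}\label{eq:allscales}
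\sum_{\ell,k}|\langle g,\varphi_{\ell,k}\rangle|^2w_{\ell,k}\lesssim\|g\|_w^2,
\qquad
\Bigl\|\sum_{\ell,k}x_{\ell,k}\varphi_{\ell,k}\Bigr\|_w^2\lesssim\sum_{\ell,k}|x_{\ell,k}|^2w_{\ell,k}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le\rho L_\ell\le2$, put $\tilde a(\xi)=a_\ell(\xi)/\overline{\eta(\rho L_\ell\xi)}$. Since $\eta$ does not vanish on $[1/6,6]$, we have $[\tilde a]\lesssim1$. Also $\langle g,\varphi_{\ell,k}\rangle=\langle E_\rho g,\phi^{\tilde a}_{L_\ell,k}\rangle$. We apply \eqref{eq:one-analysis} and average in $\rho$ to get
\[
\sum_k|\langle g,\varphi_{\ell,k}\rangle|^2w_{\ell,k}\lesssim\int_{1/L_\ell}^{2/L_\ell}\|E_\rho g\|^2_{\overline w_\rho}\frac{\mathrm d\rho}\rho .
\]
By \eqref{eq:lacunary}, these intervals of integration have bounded overlap. The first inequality now follows from Lemma~\ref{lem:LP}.

For the second, let $g_\ell=\sum_kx_{\ell,k}\varphi_{\ell,k}$ and $\sigma_\ell^2=\sum_k|x_{\ell,k}|^2w_{\ell,k}$. For any $\rho>0$,
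\[
E_\rho g_\ell=\sum_kx_{\ell,k}\,\phi^{a_{\ell,\rho}}_{L_\ell,k},\qquad a_{\ell,\rho}(\xi)=a_\ell(\xi)\,\eta(\rho L_\ell\xi).
\]
The function $\eta$ vanishes at $0$ and is rapidly decreasing with all its derivatives, while $a_\ell$ is supported in $[1/6,3]$. Hence $[a_{\ell,\rho}]\lesssim\min\{\rho L_\ell,(\rho L_\ell)^{-q-1}\}$. By \eqref{eq:one-synthesis},
\[
\|E_\rho g_\ell\|_{\overline w_\rho}\lesssim\epsilon_\ell(\rho)\,\sigma_\ell,\qquad
\epsilon_\ell(\rho)=\min\{\rho L_\ell,(\rho L_\ell)^{-1}\}.
\]
We have $\sum_\ell\epsilon_\ell(\rho)\lesssim1$ by \eqref{eq:lacunary}, and $\int_0^\infty\epsilon_\ell(\rho)\dd\rho/\rho=2$. Since $\sum_\ell g_\ell\in\Pol$, Lemma~\ref{lem:LP} and the Cauchy--Schwarz inequality give
\[
\Bigl\|\sum_\ell g_\ell\Bigr\|_w^2
\lesssim\int_0^\infty\Bigl(\sum_\ell\epsilon_\ell(\rho)\sigma_\ell\Bigr)^2\frac{\mathrm d\rho}\rho
\lesssim\int_0^\infty\sum_\ell\epsilon_\ell(\rho)\sigma_\ell^2\,\frac{\mathrm d\rho}\rho
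=2\sum_\ell\sigma_\ell^2.\qedhere
\]
\end{proof}

\subsection{Proof of the spectral equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first $d=1$ and $f=w$. Let $p=\sum_{\ell,k}x_{\ell,k}\psi_{\ell,k}\in\Pol_n$, so that $x_{\ell,k}=\langle p,\psi_{\ell,k}\rangle$. By \eqref{eq:form}, we must show that
\begin{equation}\label{eq:onelevel}
C^{-1}\sum_{\ell,k}|x_{\ell,k}|^2w_{\ell,k}\le\|p\|_w^2\le C\sum_{\ell,k}|x_{\ell,k}|^2w_{\ell,k}.
\end{equation}
This is trivial for $w=0$, so let $w$ be nonzero. Write $\varphi^\pm_{\ell,k}=\phi^{a_\ell^\pm}_{L_\ell,k}$. The reflection $\mathcal J$ preserves $\|\cdot\|_w$, and so \eqref{eq:columns} gives
\[
\|p\|_w\le\Bigl\|\sum_{\ell,k}x_{\ell,k}\varphi^-_{\ell,k}\Bigr\|_w
+\Bigl\|\sum_{\ell,k}\overline{x_{\ell,k}\zeta_{\ell,k}}\;\varphi^+_{\ell,k}\Bigr\|_w .
\]
The second inequality in \eqref{eq:allscales} yields the upper bound in \eqref{eq:onelevel}. Formula \eqref{eq:columns} also gives
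\[
|x_{\ell,k}|\le|\langle p,\varphi^-_{\ell,k}\rangle|+|\langle\mathcal Jp,\varphi^+_{\ell,k}\rangle| .
\]
Both $p$ and $\mathcal Jp$ belong to $\Pol$, so the first inequality in \eqref{eq:allscales} yields the lower bound. The resulting constant $C$ depends only on $K$ and $\delta$.

We continue by induction on $d$. Write $\bm t=(t_1,\bm t')$, and expand the polynomial $p$ of \eqref{eq:form} along the columns of $U_{n_1}$:
\[
p(\bm t)=\sum_{\ell,k}\psi_{\ell,k}(t_1)\,p_{\ell,k}(\bm t').
\]
Let $f_{\ell,k}(\bm t')$ be the average of $f(\cdot,\bm t')$ over $Q_{L_\ell,k}$. For almost every $\bm t'$, estimate \eqref{eq:onelevel} applies to $w=f(\cdot,\bm t')$. Integration in $\bm t'$ gives
\[
C^{-1}\sum_{\ell,k}\int_{\T^{d-1}}|p_{\ell,k}|^2f_{\ell,k}\le\int_{\T^d}|p|^2f\le C\sum_{\ell,k}\int_{\T^{d-1}}|p_{\ell,k}|^2f_{\ell,k}.
\]
By Fubini's theorem, almost every one-variable slice of $f_{\ell,k}$ is an average of members of $\A_1(K,\delta)$. Hence $f_{\ell,k}\in\A_{d-1}(K,\delta)$, with the same parameters. Its average over a box $R'$ is the average of $f$ over $Q_{L_\ell,k}\times R'$. Applying the induction hypothesis to each term proves \eqref{eq:main}. The last assertion follows from Proposition~\ref{prop:examples}.
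\end{proof}

\subsection{Some remarks}
\paragraph{Comparison with the trigonometric algebras.}
The columns of the Fourier and sine transforms extend over the whole index set, and all of them resolve the symbol at the same scale $1/n$. By \eqref{eq:columns}, a column of stage $\ell$ lives at distance comparable to $L_\ell$ from the ends of the index set, and it averages the symbol over an interval of length $1/L_\ell$. So the algebra uses coarser averages near the boundary. This is where a Toeplitz matrix differs most from its circulant and $\tau$ counterparts.

\paragraph{Matrix-valued symbols.}
No analogue of Theorem~\ref{thm:main} covers all positive semidefinite matrix polynomials, whatever the transform. Consider the four $2\times2$ symbols $v^*v$, where $v$ is one of the rows $(1,0)$, $(0,1)$, $(1,-1)$, $(e(t),-1)$. The kernels of their Toeplitz matrices in $\Pol_n\oplus\Pol_n$ are
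\[
\{p_1=0\},\qquad\{p_2=0\},\qquad\{p_1=p_2\},\qquad\{p_2=e(t)p_1\}.
\]
A projector preserving the first three has the form $\Pi\oplus\Pi$. If it preserves the fourth, then $\Pi(e(jt))=e((j-1)t)\,\Pi(e(t))$ for $j\le n$, and the case $j=n$ forces $\Pi$ to be scalar. Positive semidefinite matrices that bound each other up to constants have the same kernel. Therefore matrices equivalent to these four cannot have a common nontrivial block diagonal form.

\section{Necessity of the Muckenhoupt condition}\label{sec:converse}
We now show that the hypothesis of Theorem~\ref{thm:main} cannot be weakened, even if the element of the algebra is chosen freely.

\begin{theorem}\label{thm:converse}
Let $f\in L^1(\T^d)$ be nonnegative and nonzero, and let $C_0\ge1$. Suppose that for every $\bm n\in\N^d$ there is a Hermitian $P_{\bm n}\in\mathcal U_{\bm n}$ with
\begin{equation}\label{eq:hypothesis}
P_{\bm n}\preceq T_{\bm n}(f)\preceq C_0P_{\bm n}.
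\end{equation}
Then $f\in\A_d(K,\delta)$, where $K$ and $\delta$ depend only on $C_0$.
\end{theorem}

\subsection{Two estimates in one variable}
In this subsection we assume \eqref{eq:hypothesis} with $d=1$ and $f=w$. Implicit constants depend only on $C_0$.

Take $n=2^{\ell+1}L$ with $\ell\ge1$, so that $m_\ell=2L$ and $L_\ell=L$. The left part of $\psi_{\ell,k}$ in \eqref{eq:explicit} does not depend on $\ell$. It equals
\[
\phi_{L,k}(t)=L^{-1/2}\sum_ja_*\Bigl(\frac{j-1/2}L\Bigr)e\bigl(j(t-\theta_{L,k})\bigr),\qquad a_*(\xi)=\sn(\xi)\,\cc(\xi/2),
\]
and we use this formula for all $k\in\Z$. The function $a_*$ is nonnegative, nonzero and supported in $[1/3,4/3]$. By \eqref{eq:packet},
\begin{equation}\label{eq:profile}
|\phi_{L,k}(t)|^2\lesssim\frac L{(1+L|t-\theta_{L,k}|_\T)^2},\qquad
\lim_{L\to\infty}L^{-1/2}\bigl|\phi_{L,k}(\theta_{L,k}+y/L)\bigr|=|\check a_*(y)| .
\end{equation}
The limit is uniform in $k$ and locally uniform in $y$. Since $\check a_*(0)>0$, there is $\kappa\in(0,1)$ with $\int_0^1|\phi_{L,k}|^2\ge\kappa$ for all large $L$.

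\begin{lemma}\label{lem:outer}
There are $B\ge1$, $\alpha\in(0,1)$ and $L_*$, depending only on $C_0$, with the following property. Let $J_{L,k}=(\theta_{L,k}-B/L,\ \theta_{L,k}+B/L)$. If $L\ge L_*$ and $E\subset J_{L,k}$ has measure at most $\alpha/L$, then
\begin{equation}\label{eq:outer}
\|\phi_{L,k}\|_w^2\lesssim L\,w(J_{L,k}\setminus E).
\end{equation}
\end{lemma}

\begin{proof}
A column $\psi$ of $U_n$ is an eigenvector of the positive definite matrix $P_n$, say with eigenvalue $\lambda$. By \eqref{eq:hypothesis}, $\|\psi\|_w^2\le C_0\lambda$ and $\lambda|\langle p,\psi\rangle|^2\le\|p\|_w^2$ for $p\in\Pol_n$. Hence
\[
|\langle p,\psi\rangle|^2\,\|\psi\|_w^2\le C_0\|p\|_w^2 .
\]
Fix $p\in\Pol$, $L$ and $k$, and write $\phi=\phi_{L,k}$. Take $\psi=\psi_{\ell,k}$ with $n=2^{\ell+1}L$, and let $\ell\to\infty$. The right part of $\psi$ in \eqref{eq:explicit} is a fixed polynomial multiplied by $e((n-2L)t)$. It is eventually orthogonal to $p$. By the Riemann--Lebesgue lemma, the cross term in $\|\psi\|_w^2$ tends to zero. Therefore
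\[
|\langle p,\phi\rangle|^2\,\|\phi\|_w^2\le C_0\|p\|_w^2\qquad(p\in\Pol).
\]
Let $h$ be a bounded analytic function in the unit disc, regarded as a function of $t$ through its boundary values. We take for $p$ the product of $\phi$ with a Fej\'er mean of $h$. Dominated convergence gives
\begin{equation}\label{eq:test}
\Bigl|\int_0^1h\,|\phi|^2\Bigr|^2\,\|\phi\|_w^2\le C_0\int_0^1|h|^2|\phi|^2w .
\end{equation}

Let $\omega$ be harmonic measure at $z=e^{-1/L}e(\theta_{L,k})$. Its density is comparable to $L(1+L|t-\theta_{L,k}|_\T)^{-2}$, so $|\phi|^2\dd t\lesssim\mathrm d\omega$ by \eqref{eq:profile}. Assume $L>2B$, and let $Z$ be the complement of $J_{L,k}\setminus E$ in $\T$. Then $\omega(Z)\lesssim B^{-1}+\alpha$.

Fix $\varepsilon=\kappa/\sqrt{8C_0}$. Let $h$ be the outer function with $|h|=\varepsilon$ on $Z$, $|h|=1$ off $Z$, and $h(z)>0$ \cite[Chapter~II]{Garnett}. Then $h(z)=\varepsilon^{\omega(Z)}$, and
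\[
\Bigl|\int_0^1(1-h)|\phi|^2\Bigr|^2\lesssim\int|1-h|^2\dd\omega\le2-2h(z)\le2\,\omega(Z)\log(1/\varepsilon).
\]
If $B$ and $L$ are large enough and $\alpha$ is small enough, it follows that $|\int_0^1h|\phi|^2|\ge\kappa/2$. Then \eqref{eq:test} gives
\[
\frac{\kappa^2}4\|\phi\|_w^2\le C_0\int_{J_{L,k}\setminus E}|\phi|^2w+\frac{\kappa^2}8\|\phi\|_w^2 .
\]
We absorb the last term and use $|\phi|^2\lesssim L$ to obtain \eqref{eq:outer}.
\end{proof}

The left-hand side of \eqref{eq:outer} also involves $w$ outside $J_{L,k}$, through the tails of $\phi_{L,k}$. This forces doubling, once the zeros of the tails are avoided.

\begin{lemma}\label{lem:doubling}
There is $\rho_0>0$, depending only on $C_0$, such that $w(3I)\lesssim w(I)$ whenever $|I|\le\rho_0$. Here $3I$ is the concentric interval of triple length.
\end{lemma}

\begin{proof}
The numbers $\check a_*(\nu+\frac12)$, $\nu\in\Z$, are the Fourier coefficients of $a_*(\xi)e(\xi/2)$ on $[1/3,4/3]$. This function is nonzero and vanishes to infinite order at $1/3$, so it is not a trigonometric polynomial. Also $|\check a_*|$ is even. Hence there are a half-integer $y_0\ge B+1$ and a number $\sigma\in(0,1)$ such that $\check a_*$ has no zeros in the two intervals $[\pm y_0-2\sigma,\pm y_0+2\sigma]$. By \eqref{eq:profile}, for large $L$,
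\begin{equation}\label{eq:tail}
|\phi_{L,k}(t)|^2\gtrsim L\qquad\text{whenever }\bigl|L|t-\theta_{L,k}|-y_0\bigr|\le2\sigma .
\end{equation}

Let $I=[x,x+\rho]$ with $\rho$ small, and put $L'=\lceil(y_0+B+1)/\rho\rceil$. By Dirichlet's approximation theorem, there are integers $L$ and $\nu$ with
\[
L'\le L\le\lceil1/\sigma\rceil L',\qquad|Lx-\nu|\le\sigma .
\]
The point $(\nu+y_0)/L$ equals $\theta_{L,k}$ for some $k$, and the choices of $y_0$ and $L'$ give $J_{L,k}\subset I$. Estimate \eqref{eq:tail} applies on $[x-\sigma/L,x]$. So Lemma~\ref{lem:outer}, with $E=\emptyset$, yields
\[
w([x-\sigma/L,x])\lesssim L^{-1}\|\phi_{L,k}\|_w^2\lesssim w(I).
\]
Here $\sigma/L\gtrsim\rho$. The symmetric argument applies at the right endpoint of $I$. Thus a short interval can be dilated by a fixed factor greater than one, at the price of a bounded factor in its $w$-measure. A bounded number of repetitions proves the lemma.
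\end{proof}

\subsection{Proof of necessity}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let first $d=1$ and $f=w$. Given a short interval $I$, put $L=\lceil(2B+2)/|I|\rceil$ and choose $k$ with $J_{L,k}\subset I$. Since $\check a_*(0)>0$, \eqref{eq:profile} shows that $|\phi_{L,k}|^2\gtrsim L$ on a subinterval of $I$ of length comparable to $|I|$. Lemmas~\ref{lem:doubling} and~\ref{lem:outer} then give
\begin{equation}\label{eq:local}
w(I)\lesssim L^{-1}\|\phi_{L,k}\|_w^2\lesssim w(I\setminus E)
\qquad\text{if }E\subset I,\ \ |E|\le\alpha'|I|,
\end{equation}
where $\alpha'=\alpha/(2B+3)$. After decreasing $\rho_0$, we may assume that this holds whenever $|I|\le\rho_0$.

A longer interval $I$ splits into equal pieces $I_i$ of length between $\rho_0/2$ and $\rho_0$. By Lemma~\ref{lem:doubling} and periodicity, $w(I_i)\asymp w([0,1])$ for every $i$. If $|E|\le\alpha'|I|/2$, then at least half of the pieces satisfy $|E\cap I_i|\le\alpha'|I_i|$. Applying \eqref{eq:local} to those pieces gives $w(I\setminus E)\gtrsim w(I)$. By \ref{W:criteria}, $w\in\A_1(K,\delta)$, with $K$ and $\delta$ depending only on $C_0$.

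Now let $d\ge2$. By symmetry it is enough to consider the slices in the first variable. Let $\Psi$ be a column of $U_{n_2}\otimes\dots\otimes U_{n_d}$, and put
\[
w^\Psi(t_1)=\int_{\T^{d-1}}f(t_1,\bm s)\,|\Psi(\bm s)|^2\dd\bm s .
\]
For every $n_1$, the matrix $U_{n_1}^*T_{n_1}(w^\Psi)U_{n_1}$ is a principal submatrix of $U_{\bm n}^*T_{\bm n}(f)U_{\bm n}$. So $w^\Psi$ satisfies \eqref{eq:hypothesis} with the same $C_0$, and hence $w^\Psi\in\A_1(K,\delta)$.

Given $\bm t'\in\T^{d-1}$, take $n_2=\dots=n_d=2L$. Let $\Psi$ be the product of stage-zero columns whose box contains $\bm t'$. Then $\int|\Psi|^2=1$, and \eqref{eq:packet} gives
\[
|\Psi(\bm s)|^2\le C_d\,L^{d-1}\bigl(1+L\max_i|s_i-t'_i|_\T\bigr)^{-d},
\]
with $C_d$ independent of $L$ and $\bm t'$. These kernels form an approximate identity with an integrable decreasing radial majorant. Consequently $w^\Psi\to f(\cdot,\bm t')$ in $L^1(\T)$ as $L\to\infty$, at every Lebesgue point $\bm t'$ of the integrable $L^1(\T)$-valued function $\bm s\mapsto f(\cdot,\bm s)$. Almost every point is a Lebesgue point, and $\A_1(K,\delta)$ is closed in $L^1(\T)$. This completes the proof.
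\end{proof}

\section{Preconditioning and geometric means}\label{sec:applications}
We give two consequences of Theorem~\ref{thm:main}. The first uses the fact that the transform does not depend on the symbol. The second uses the fact that all the matrices $S_{\bm n}(f)$ commute.

\subsection{A preconditioner computed from the entries}
Following T.~Chan's construction for circulants \cite{TChan}, let $F_{\bm n}$ be the element of $\mathcal U_{\bm n}$ closest to $T_{\bm n}(f)$ in the Frobenius norm. Thus $U_{\bm n}^*F_{\bm n}U_{\bm n}$ is the diagonal part of $U_{\bm n}^*T_{\bm n}(f)U_{\bm n}$.

\begin{corollary}\label{cor:prec}
Fix $d$. Let $f\in\A_d(K,\delta)$ be nonzero, let $C$ be as in Theorem~\ref{thm:main}, and write $N=N(\bm n)$. Then the spectrum of $F_{\bm n}^{-1}T_{\bm n}(f)$ lies in $[C^{-2d},C^{2d}]$. The eigenvalues of $F_{\bm n}$ can be computed from the entries of $T_{\bm n}(f)$ in $O(N\log N)$ operations, and $F_{\bm n}^{-1}$ can be applied at the same cost.
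\end{corollary}

\begin{proof}
Taking diagonal parts of \eqref{eq:main} in the basis $U_{\bm n}$ gives $C^{-d}S_{\bm n}(f)\preceq F_{\bm n}\preceq C^dS_{\bm n}(f)$. Together with \eqref{eq:main}, this proves the spectral bound.

For $d=1$, formula \eqref{eq:explicit} shows that
\[
\int_0^1|\psi_{\ell,k}|^2f=\sum_{i=-1}^1\ \sum_{|j|<m_\ell}r_{\ell,i}(j)\,\widehat f\bigl(-j-i(n-m_\ell)\bigr)\,e(-j\theta_{L_\ell,k}).
\]
Here the sequences $r_{\ell,i}$ are formed from correlations of the windows $b_\ell^\pm$, and they do not depend on $k$. The correlations, and then the sums for all $k$, are obtained by a bounded number of FFTs of length $O(m_\ell)$. Summing over the stages, the linear map from $(\widehat f(j))_{|j|<n}$ to the eigenvalues of $F_n$ costs $O(n\log n)$ operations. For general $d$, the corresponding map is the tensor product of these maps, and it acts on fewer than $2^dN$ coefficients. The last claim follows from Proposition~\ref{prop:U}.
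\end{proof}

The conjugate gradient method with preconditioner $F_{\bm n}$ therefore reduces the energy norm of the error by a factor $\varepsilon$ in $O(C^{2d}\log(2/\varepsilon))$ iterations. It needs no information about the zeros of $f$.

\subsection{Spectral equivalence for the Karcher mean}
The Karcher mean $\mathcal G(A_1,\dots,A_k)$ of HPD matrices is monotone in each argument, and it equals $(A_1\cdots A_k)^{1/k}$ when the arguments commute \cite{LL}. Ferri, Loi, Serra-Capizzano and Tento \cite{FLST} use monotonicity to enclose this mean between structured matrices, in order to identify its spectral distribution. We use the same device with the commuting bounds of Theorem~\ref{thm:main}. This controls every eigenvalue, including the extreme ones, which a distribution does not detect.

\begin{corollary}\label{cor:mean}
Let $f_1,\dots,f_k\in\A_d(K,\delta)$ be nonzero, and put
\[
g=(f_1\cdots f_k)^{1/k},\qquad G_{\bm n}=\mathcal G\bigl(T_{\bm n}(f_1),\dots,T_{\bm n}(f_k)\bigr).
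\]
There is $C'$, depending only on $K$, $\delta$ and $d$, such that for all $\bm n$
\[
(C')^{-1}T_{\bm n}(g)\preceq G_{\bm n}\preceq C'\,T_{\bm n}(g).
\]
Moreover, for every $j$, the $j$th smallest eigenvalue of $G_{\bm n}$ is within a factor $C'$ of the $j$th smallest of the averages $g_R$.
\end{corollary}

\begin{proof}
Implicit constants depend only on $K$, $\delta$ and $d$. By \eqref{eq:main} and the two properties of $\mathcal G$, the matrix $U_{\bm n}^*G_{\bm n}U_{\bm n}$ lies between $C^{-d}\Lambda$ and $C^d\Lambda$, where $\Lambda=\diag\bigl(\prod_i(f_i)_R^{1/k}\bigr)$.

As in the proof of Theorem~\ref{thm:main}, partial averages of $f_i$ have the same parameters $K$ and $\delta$. We may therefore apply \ref{W:RJ} in one variable after another, which gives $(f_i)_R\lesssim\exp((\log f_i)_R)$. By the inequalities of H\"older and Jensen,
\[
g_R\le\prod_i(f_i)_R^{1/k}\lesssim\exp\bigl((\log g)_R\bigr)\le g_R .
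\]
Hence $G_{\bm n}$ and $S_{\bm n}(g)$ bound each other up to constants, and the min--max principle gives the eigenvalue statement.

The same chain of inequalities, applied to one-variable slices, shows that almost all slices of $g$ satisfy \ref{W:RJ} with a uniform constant. By \ref{W:criteria}, $g\in\A_d(K',\delta')$ with $K'$ and $\delta'$ depending only on $K$ and $\delta$. Theorem~\ref{thm:main}, applied to $g$, completes the proof.
\end{proof}

For example, let $d=1$ and $f_i(t)=\prod_j|\sin(\pi(t-t_j))|^{\alpha_{ij}}$, with finitely many distinct points $t_j\in\T$ and exponents $\alpha_{ij}\ge0$. The shortest intervals attached to the columns of $U_n$ have length comparable to $1/n$ and cover $\T$. Hence, with constants independent of $n$,
\[
\lambda_{\min}(G_n)\asymp n^{-\alpha},\qquad\alpha=\max_j\frac1k\sum_{i=1}^k\alpha_{ij}.
\]
For Toeplitz inputs, this establishes a link between the conditioning of a geometric mean and the zeros of its symbol, of the kind explored numerically in \cite[Section~4.3]{IKLS}.

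\section{Conclusions}\label{sec:end}
The failure of spectral equivalence for multilevel Toeplitz matrices is a property of the classical algebras and does not extend to all fast unitary algebras. The algebra $\mathcal U_{\bm n}$ gives spectral equivalence for every nonnegative polynomial symbol, and its exact range is the class of symbols that are uniformly $A_\infty$ in each variable. We close with three questions.
\begin{itemize}
\item How does the best constant in Theorem~\ref{thm:main} grow with the degree of the symbol, and which cutoff $\beta$ performs best in floating point computations?
\item Can another fixed algebra handle all nonnegative polynomial symbols together with a symbol having a zero of infinite order?
\item Which matrix-valued symbols admit an analogue of \eqref{eq:main} with a block diagonal matrix of local averages?
\end{itemize}

\end{document}
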